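\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\lcrit}[1]{\lambda_{\mathrm{crit}, #1}}
\newcommand{\hcrit}{h_{\mathrm{crit}}}
\newcommand{\hmc}{h_{\mathrm{mc}}}
\newcommand{\lhat}{\hat{\lambda}}
\newcommand{\hhat}{\hat{h}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[The critical height of a polynomial]{A short proof of Ingram's theorem on the critical height of a polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ingram proved that the critical height of a polynomial of degree $d$ is comparable to the height of its coefficients in monic centred form, so that post-critically finite polynomials have bounded height. We give a short and elementary proof, which needs neither the Nullstellensatz nor a change of normal form. It rests on one inequality, valid at every place, which comes from multiplying together the distances between the critical points and the points of a single fibre. The proof gives constants in closed form, and the best possible slopes, $1/d$ and $2-3/d$.
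\end{abstract}

\maketitle

\section{Introduction}

The critical orbits of a polynomial control much of its dynamics, and the polynomial is called \emph{post-critically finite} when all of these orbits are finite. For $z^2+c$ it is easy to see why this condition bounds the height of $c$. The coefficient $c$ is also the critical value, and a critical value which is large in some absolute value escapes to infinity under iteration. In higher degree one must first show that large coefficients force a large critical value. The aim of this note is to do so by a direct calculation.

Let $\mathcal{P}_d$ be the space of affine-conjugacy classes of polynomials of degree $d\geq 2$. Every class in $\mathcal{P}_d(\overline{\QQ})$ has a \emph{monic centred} representative
\begin{equation}\label{eq:mc}
f(z)=z^d+a_{d-2}z^{d-2}+\cdots+a_1z+a_0,
\end{equation}
unique up to conjugation by $z\mapsto\zeta z$ with $\zeta^{d-1}=1$. Write $c_1,\dots,c_{d-1}$ for the roots of $f'$, with multiplicity. The \emph{monic centred height} of the class, and Silverman's \emph{critical height}, are
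\[\hmc(f)=h([1:a_{d-2}:\cdots:a_0])\qquad\text{and}\qquad\hcrit(f)=\sum_{j=1}^{d-1}\hhat_f(c_j),\]
where $h$ is the absolute logarithmic Weil height and $\hhat_f$ is the canonical height. (The fixed critical point $\infty$ contributes nothing.) Ingram \cite[Theorem~1]{ingram} proved that
\begin{equation}\label{eq:ingram}
\frac{1}{2d-1}\hmc(f)-C_1\leq\hcrit(f)\leq 4\hmc(f)+C_2,
\end{equation}
with $C_1$ and $C_2$ effectively computable in terms of $d$. We will prove the following.

\begin{theorem}\label{th:main}
Let $d\geq 2$, and put $C=\log\left(2^{d+1}\lcm(1,\dots,d)\right)$. Every $f\in\mathcal{P}_d(\overline{\QQ})$ satisfies
\[\frac{1}{d}\hmc(f)-3d^2C\leq\hcrit(f)\leq\left(2-\frac{3}{d}\right)\hmc(f)+2C.\]
\end{theorem}

Since $\hmc\geq 0$, this contains \eqref{eq:ingram}, with $C_1=3d^2C$ and $C_2=2C$. We also recover the applications made in \cite{ingram}.

\begin{corollary}\label{cor:pcf}
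A monic centred post-critically finite $f\in\CC[z]$ of degree $d\geq 2$ has algebraic coefficients, and $\hmc(f)\leq 3d^3C$. For each $B$, the post-critically finite polynomials of degree $d$ whose coefficients have degree at most $B$ over $\QQ$ fall into finitely many conjugacy classes, and these can be listed effectively.
\end{corollary}

The main point of the proof is that, in any absolute value, a polynomial of the form \eqref{eq:mc} satisfies
\begin{equation}\label{eq:key}
|z|^d\leq A\max\{|f(z)|,|f(c_1)|,\dots,|f(c_{d-1})|\}\qquad\text{for all }z,
\end{equation}
where $A$ is an explicit constant, equal to $1$ at the primes $p>d$. Applied to the roots of $f$, this bounds the coefficients in terms of the largest critical value. Applied along the orbit of that critical value, it bounds the rate of escape from below. The lower bound in Theorem~\ref{th:main} needs nothing else.

The plan of working one place at a time, and following the largest critical value, is Ingram's. To produce a large critical value, he passes to a normal form in which the critical values are homogeneous forms in the critical points, shows that these forms have no common non-trivial zero, and applies the Nullstellensatz. He then needs a separate estimate for local canonical heights near infinity, and a comparison of heights between the two normal forms. Inequality \eqref{eq:key} replaces all of these steps. The Nullstellensatz argument is also the one used in the later treatments \cite{fg,multiplier}, and the recent paper \cite{im} obtains its bounds for monic centred polynomials from \cite{ingram} by a change of variables. The extensions to rational maps \cite{bijl,moduli} lie deeper, as they depend on McMullen's theorem on stable families. Sharp $p$-adic bounds for post-critically bounded polynomials were found, for certain pairs $(d,p)$, by Epstein \cite{epstein} and Anderson \cite{anderson}.

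Over $\CC$, estimates of the same kind as \eqref{eq:key} are well known, and complex analysis gives much better constants; see \cite{bh}, \cite[Theorem~6]{ny} and \cite[Theorem~6.1]{bogdanov}. Our proof combines two familiar ingredients: the symmetry of the resultant of $f-1$ and $f'$, and a crude relative of Smale's mean value inequality \cite{smale}. We are not aware of an earlier use of this combination, which has the advantage of treating all places at once, including the primes $p\leq d$.

Neither slope in Theorem~\ref{th:main} can be improved. For $1/d$ this is shown in the introduction to \cite{ingram}, using the family $z^d-\frac{dt}{d-1}z^{d-1}$. (That slope could also be reached by the method of \cite{ingram}, with more care in the change of variables.) An example for $2-3/d$ is given in Section~\ref{sec:examples}.

\section{Preliminaries and lemmas}\label{sec:local}

Throughout this section, $K$ is an algebraically closed field of characteristic $0$ with a non-trivial absolute value $|\cdot|=|\cdot|_v$. If this is archimedean, we assume that it is induced by an embedding $K\subseteq\CC$. The group $|K^\times|$ is non-trivial and divisible, and so it is dense in the positive reals. As in \cite{ingram}, the symbol $(r)_v$ means $r$ if $v$ is archimedean, and $1$ if not. Set
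\[\kappa=\kappa_v=\begin{cases}2^{d+1}&\text{if $v$ is archimedean,}\\ |\lcm(1,\dots,d)|^{-1}&\text{otherwise,}\end{cases}\qquad\text{and}\qquad A=\kappa^{d^3}.\]
Thus $\kappa\geq 1$, and $|1/k|\leq\kappa$ for $1\leq k\leq d$.

Let $f\in K[z]$ have the form \eqref{eq:mc}, so that $f'(z)=d\prod_j(z-c_j)$ and $\sum_j c_j=0$. We write
\[\|f\|=\|f\|_v=\max\{1,|a_{d-2}|,\dots,|a_0|\},\qquad V=\max_j|f(c_j)|,\]
and we define the local canonical height and the local critical height by
\[\lhat_{f,v}(z)=\lim_{n\to\infty}d^{-n}\log\max\{1,|f^n(z)|\},\qquad\lcrit{v}(f)=\sum_{j=1}^{d-1}\lhat_{f,v}(c_j).\]
Note that $\lhat_{f,v}\geq 0$ and $\lhat_{f,v}(f(z))=d\lhat_{f,v}(z)$.

We start with the mean value estimate.

\begin{lemma}\label{lem:mean}
Let $\alpha\in K$, and let $c$ be a critical point of $f$ nearest to $\alpha$. Then
\[|f(\alpha)-f(c)|\leq\frac{\kappa}{(2)_v}\,|\alpha-c|\prod_{j=1}^{d-1}|\alpha-c_j|.\]
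\end{lemma}

\begin{proof}
Integrating polynomials in $s$ term by term, we have
\[f(c)-f(\alpha)=(c-\alpha)\int_0^1 d\prod_{j=1}^{d-1}\big((\alpha-c_j)+s(c-\alpha)\big)\,\mathrm{d}s,\]
and $|c-\alpha|\leq|\alpha-c_j|$ for all $j$. If $v$ is archimedean, the $j$th factor has absolute value at most $(1+s)|\alpha-c_j|$, and $\int_0^1d(1+s)^{d-1}\,\mathrm{d}s<2^d$. Otherwise, every coefficient of the integrand has absolute value at most $\prod_j|\alpha-c_j|$, and integration divides these coefficients by $1,\dots,d$.
\end{proof}

The next lemma is inequality \eqref{eq:key}.

\begin{lemma}\label{lem:key}
For all $z\in K$ we have $|z|^d\leq A\max\{|f(z)|,V\}$.
\end{lemma}

\begin{proof}
Put $M=(2)_v\max\{|f(z)|,V\}$. It suffices to prove, for all $f$ and $z$, that
\begin{equation}\label{eq:claim}
M<1\quad\text{implies}\quad|z|\leq\kappa^{d^2-1}.
\end{equation}
Indeed, whenever $|t|^d>M$ we may apply \eqref{eq:claim} to the monic centred polynomial $t^{-d}f(tX)$ and the point $z/t$, and obtain $|z|\leq\kappa^{d^2-1}|t|$. Letting $|t|^d$ decrease to $M$ gives $|z|^d\leq\kappa^{d^3-d}M$, and the lemma follows since $(2)_v\leq\kappa$.

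Suppose, then, that $M<1$, so that $1/(2)_v\leq|f(c_j)-1|\leq(2)_v$ for all $j$. Factor $f(X)-1=\prod_{i=1}^d(X-\alpha_i)$, and set
\[r_i=\min_j|\alpha_i-c_j|,\qquad P_i=\prod_j|\alpha_i-c_j|.\]
Grouping the distances $|\alpha_i-c_j|$ first by $i$ and then by $j$, we find that
\begin{equation}\label{eq:product}
P_1\cdots P_d=\prod_j|f(c_j)-1|\leq\kappa,
\end{equation}
while Lemma~\ref{lem:mean} at $\alpha=\alpha_i$ gives
\begin{equation}\label{eq:nearest}
r_iP_i\geq\kappa^{-1}.
\end{equation}

These two inequalities bound every distance. If $P_i<1$ then $r_i<1$, so \eqref{eq:nearest} shows that $P_i\geq\kappa^{-1}$ for all $i$. Then \eqref{eq:product} gives $P_i\leq\kappa^d$, and returning to \eqref{eq:nearest} we get $r_i\geq\kappa^{-d-1}$. Hence
\[|\alpha_i-c_j|\leq P_i/r_i^{d-2}\leq\kappa^{d+(d+1)(d-2)}=\kappa^{d^2-2}\qquad\text{for all }i,j.\]
Finally, $\prod_i|z-\alpha_i|=|f(z)-1|\leq(2)_v$, so there is an $i$ with $|z-\alpha_i|\leq(2)_v\leq\kappa^{d^2-2}$. Since the $c_j$ sum to zero,
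\[z=(z-\alpha_i)+\frac{1}{d-1}\sum_j(\alpha_i-c_j),\]
and therefore $|z|\leq\kappa\cdot\kappa^{d^2-2}$. This proves \eqref{eq:claim}.
\end{proof}

Two applications of Lemma~\ref{lem:key} give the local form of the lower bound.

\begin{lemma}\label{lem:lower}
We have $\log\|f\|\leq d\lcrit{v}(f)+3\log A$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:key}, each root $\beta$ of $f$ satisfies $|\beta|^d\leq AV$. Expanding $f$ as a product of linear factors, we obtain
\[\|f\|\leq(2^d)_v\max\{1,AV\}\leq A^2\max\{1,V\}.\]
If $V\leq A$ we are done, so suppose that $V>A$. For $|z|\geq V$ we have $|z|^d>AV$, and so Lemma~\ref{lem:key} forces $|f(z)|\geq|z|^d/A$. In particular,
\[|f(z)|\geq V\qquad\text{and}\qquad|f(z)|/A\geq(|z|/A)^d.\]
Choose a critical point $c$ with $|f(c)|=V$. By induction, $|f^{n+1}(c)|/A\geq(V/A)^{d^n}$ for all $n\geq 0$, whence
\[d\lcrit{v}(f)\geq d\lhat_{f,v}(c)\geq\log(V/A)\geq\log\|f\|-3\log A.\qedhere\]
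\end{proof}

For the upper bound we use one standard fact \cite[\S1.6]{bg}: if $\sum_{k=0}^nb_kX^k=\prod_{j=1}^n(X-\beta_j)$, then
\begin{equation}\label{eq:gauss}
\prod_j\max\{1,|\beta_j|\}\leq\left(\sqrt{n+1}\right)_v\max_k|b_k|.
\end{equation}
This is Landau's inequality when $v$ is archimedean, and Gauss's lemma otherwise.

\begin{lemma}\label{lem:upper}
We have $d\lcrit{v}(f)\leq(2d-3)\log(\kappa\|f\|)$.
\end{lemma}

\begin{proof}
Let $m(z)=(2)_v\max\{|z|,\|f\|\}$. Each of the $d$ terms in \eqref{eq:mc} has absolute value at most $\max\{|z|,\|f\|\}^d$, and $2d\leq 2^d$, so $m(f(z))\leq m(z)^d$. Iterating gives $\lhat_{f,v}(z)\leq\log m(z)$. At a critical point $c$ we have
\[f(c)=f(c)-\frac{c}{d}f'(c)=\sum_{i=0}^{d-2}\frac{d-i}{d}a_ic^i,\]
and so
\[d\lhat_{f,v}(c)\leq\log m(f(c))\leq\log(\kappa\|f\|)+(d-2)\log\max\{1,|c|\}.\]
Now sum over the $d-1$ critical points, noting that $\prod_j\max\{1,|c_j|\}\leq\kappa\|f\|$ by \eqref{eq:gauss} applied to $f'/d$.
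\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Extend each of the standard absolute values $v\in M_\QQ$ to $\overline{\QQ}$. Take $f$ in the form \eqref{eq:mc}, and let $E/\QQ$ be a finite Galois extension containing the $a_i$ and the $c_j$. The two heights are given by the usual sums of local terms,
\begin{align*}
\hmc(f)&=\frac{1}{[E:\QQ]}\sum_{\sigma\in\Gal(E/\QQ)}\sum_{v\in M_\QQ}\log\|f^\sigma\|_v,\\
\hcrit(f)&=\frac{1}{[E:\QQ]}\sum_{\sigma\in\Gal(E/\QQ)}\sum_{v\in M_\QQ}\lcrit{v}(f^\sigma).
\end{align*}
By Lemmas~\ref{lem:lower} and~\ref{lem:upper}, for every $\sigma$ and $v$ we have
\[\frac{1}{d}\log\|f^\sigma\|_v-3d^2\log\kappa_v\leq\lcrit{v}(f^\sigma)\leq\left(2-\frac{3}{d}\right)\log\|f^\sigma\|_v+2\log\kappa_v.\]
Since $\sum_v\log\kappa_v=C$, the theorem follows on summing over $v$ and averaging over $\sigma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pcf}]
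We deduce algebraicity from the local bound by a known valuation argument (compare \cite{epstein,charp}). Suppose that a coefficient $a$ of $f$ is transcendental. The absolute value $|g(a)|=2^{\deg g}$ on $\QQ(a)$ extends to a non-archimedean absolute value $v$ on $\CC$. It is trivial on $\QQ$, so $A=1$, and the critical orbits are finite, so $\lcrit{v}(f)=0$. Lemma~\ref{lem:lower} gives $\|f\|_v=1$, contradicting $|a|=2$. Thus $f\in\overline{\QQ}[z]$, and Theorem~\ref{th:main} with $\hcrit(f)=0$ gives the height bound.

A polynomial whose coefficients have degree at most $B$ over $\QQ$ has a monic centred conjugate over a number field of degree at most $(d-1)B^{d+1}$. Northcott's theorem therefore leaves a finite, computable list of candidates. As in \cite{ingram}, each candidate can be tested by iterating its critical points. The difference $|\hhat_f-h|$ has a computable bound, and by Northcott's theorem again, each orbit either repeats or reaches a point whose height exceeds this bound. In the second case the orbit is infinite.
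\end{proof}

\section{Computations and examples}\label{sec:examples}

It remains to check that the upper slope in Theorem~\ref{th:main} is best possible. For $d=2$ the two slopes agree, and there is nothing to prove. For $d\geq 3$, let $t$ be a large positive integer, and consider
\[f_t(z)=z^d-tz^{d-2}+t,\qquad\text{for which}\quad\hmc(f_t)=\log t.\]
We work at the archimedean place. If $|z|\geq 2\sqrt{t}$, then $|f_t(z)|\geq|z|^d/2\geq|z|$, and iterating gives $\lhat_{f_t,\infty}(z)\geq\log(|z|/2)$. The origin accounts for $d-3$ of the critical points, and $f_t(0)=t$. The other two satisfy $c^2=(d-2)t/d$, and for these
\[\log|f_t(c)|=\log\left|t-\frac{2t}{d}c^{d-2}\right|=\frac{d}{2}\log t+O(1),\]
with an implied constant depending on $d$ alone. Every critical value thus lies in the region $|z|\geq 2\sqrt{t}$ once $t$ is large, and so
\[d\,\hcrit(f_t)\geq d\lcrit{\infty}(f_t)\geq(d-3)\log t+d\log t-O(1).\]
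Together with Theorem~\ref{th:main}, this shows that $\hcrit(f_t)=(2-3/d)\hmc(f_t)+O(1)$.

The additive constants, on the other hand, were chosen to keep the proof short. Chebyshev's estimate gives $C=O(d)$, so the height bound in Corollary~\ref{cor:pcf} is $O(d^4)$. For $d=3$ it is $81\log 96\approx 370$, and for actually listing cubic polynomials the direct elimination in \cite[\S4]{ingram} remains far more efficient.

\end{document}
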